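# A necessary and sufficient condition for $C^1$-robust homoclinic tangencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Li proved that a homoclinic tangency to a saddle of effective dimension larger than one gives birth to $C^1$-robust homoclinic tangencies. We show that, for a generic tangency, this condition is also necessary. If the effective dimension equals one, then for $C^1$-generic nearby diffeomorphisms no horseshoe near the homoclinic orbit has any homoclinic tangency. The main step extends Moreira's theorem on surface horseshoes to manifolds of arbitrary dimension. In particular, sectionally dissipative basic sets never have $C^1$-robust homoclinic tangencies.

**Keywords.** homoclinic tangency, horseshoe, effective dimension, Newhouse domain.

**AMS subject classification.** 37C20, 37C29, 37C45, 37D05.

## 1 Introduction

Let $\mathcal M$ be a closed manifold of dimension at least two. A *basic set* is a compact, transitive, locally maximal hyperbolic set, and a *horseshoe* is an infinite, totally disconnected basic set. A *homoclinic tangency* of a basic set $\Lambda$ is a non-transverse intersection between a leaf of $W^u(\Lambda)$ and a leaf of $W^s(\Lambda)$.

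**Definition 1.1** (Robust tangencies). A basic set $\Lambda$ of $f$ has a *$C^1$-robust homoclinic tangency* if its continuation $\Lambda_g$ has a homoclinic tangency for all $g$ in a neighborhood of $f$ in $\mathrm{Diff}^1(\mathcal M)$.

Every homoclinic tangency to a saddle produces $C^2$-robust tangencies after a small perturbation. This is due to Newhouse [Ne] on surfaces, and to [GTS, PV, Ro] in general. In the $C^1$ topology the answer depends on the dimension. Moreira [Mo], following work of Ures [Ur], proved that surface horseshoes have no $C^1$-robust tangencies. From dimension three on, such tangencies exist [Si, As, BD]. The best sufficient condition that we know of is the following. It builds on the work of Li, Li, Shinohara and Turaev [LLST]; see [MT] for recent related results.

**Theorem** (Li [Li, Theorems 1 and 6]). *If $f\in\mathrm{Diff}^r(\mathcal M)$, $r=1,\dots,\infty,\omega$, has a homoclinic tangency to a saddle of effective dimension $d_{\rm eff}>1$, then $f$ is a $C^r$ limit of diffeomorphisms having a horseshoe with uncountably many $C^1$-robust homoclinic tangencies.*

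The proof goes through heterodimensional cycles. By [Li, Remark 1.5], the hypothesis $d_{\rm eff}>1$ is necessary for that route, which leaves open whether another mechanism could dispense with it. For instance, an area-contracting saddle-focus has $d_{\rm eff}=1$, but its central dynamics is three-dimensional, so Moreira's theorem does not apply. We show that no other mechanism exists. Effective dimension and generic tangencies are defined in Section 1.2.

**Theorem 1.** *Let $f\in\mathrm{Diff}^r(\mathcal M)$, $r=1,\dots,\infty,\omega$, have an orbit $\Gamma$ of generic homoclinic tangency to a saddle $O$, and let $\Gamma_0$ be the union of $\Gamma$ and the orbit of $O$. The following are equivalent.*

*(a) $d_{\rm eff}>1$.*

*(b) For every neighborhood $U$ of $\Gamma_0$, $f$ is a $C^r$ limit of diffeomorphisms having a horseshoe in $U$ with uncountably many $C^1$-robust homoclinic tangencies.*

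*(c) For every neighborhood $U$ of $\Gamma_0$, $f$ is a $C^1$ limit of diffeomorphisms having a horseshoe in $U$ with a $C^1$-robust homoclinic tangency.*

*Moreover, if $d_{\rm eff}=1$, there are an open set $U\supset\Gamma_0$ and a $C^1$ neighborhood $\mathcal U$ of $f$ such that, for all $g$ in a residual subset of $\mathcal U$:*

- *no horseshoe contained in $U$ has a homoclinic tangency anywhere in $\mathcal M$;*
- *no basic set contained in $U$ has an orbit of homoclinic tangency inside $U$.*

**Remark 1.2.** The implication (a)$\Rightarrow$(b) comes from [Li, LLST]. What is new is the last assertion, and with it (c)$\Rightarrow$(a).

### 1.1 Horseshoes without robust tangencies

Theorem 1 follows from a result on horseshoes. Write $P$ for the topological pressure. We consider two conditions on a horseshoe $\Lambda$ of $f$.

- **(H1)** $E^u=E^c\oplus E^{uu}$, where $\dim E^c=1$ and $E^{uu}$ dominates $E^c$, and $W^{uu}(p)\cap\Lambda=\{p\}$ for all $p\in\Lambda$. We allow $E^{uu}=0$, in which case the condition just says $\dim E^u=1$.
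- **(H2)** $P\big(f^n|_\Lambda,\ \log\|Df^n|_{E^s}\|\big)<0$ for some $n\ge1$.

Condition (H2) says that the upper stable dimension of $\Lambda$ is less than one. It passes from $n$ to the multiples of $n$, so it does not depend on the metric. No domination or conformality is assumed inside $E^s$.

**Theorem 2.** *Let $\Lambda$ be a horseshoe of $f\in\mathrm{Diff}^1(\mathcal M)$ satisfying (H1) and (H2). Then $\Lambda_g$ has no homoclinic tangency for all $g$ in a residual subset of a $C^1$ neighborhood of $f$.*

On a surface both conditions hold for every $C^2$ horseshoe, so Theorem 2 contains the homoclinic case of Moreira's theorem. The threshold in (H2) is sharp. An affine blender-horseshoe with $\dim E^u=1$ and central contraction $\mu\in(1/2,1)$ can carry a $C^1$-robust tangency [BD], and its pressure is $\log2\mu$. See also [MS] for the role of this threshold in the existence of blenders.

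A basic set is *sectionally dissipative* if $\|\wedge^2Df^n\|<1$ on it for some $n\ge1$.

**Corollary 3.** *For a $C^1$-generic diffeomorphism of $\mathcal M$, no sectionally dissipative basic set has a homoclinic tangency. Hence no sectionally dissipative basic set of any diffeomorphism has a $C^1$-robust one.*

### 1.2 Effective dimension and generic tangencies

Let $\lambda$ and $\gamma$ be multipliers of $O$ closest to the unit circle from inside and from outside. We call the tangency *generic* if the following hold.

- **(G1)** The multipliers $\lambda,\gamma$ are simple, only their conjugates share their moduli, and $|\lambda\gamma|\ne1$.
- **(G2)** The splitting at $O$ into strong-stable, central and strong-unstable subspaces extends to a partially hyperbolic splitting over $\Gamma_0$. The strong-stable and strong-unstable leaves of each $p\in\Gamma_0$ meet $\Gamma_0$ only at $p$.

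By [BC], the second half of (G2) is equivalent to the existence of a center manifold containing $\Gamma_0$. This is what the usual genericity conditions provide [Tu, GST, LLST].

**Definition 1.3** (Effective dimension; [Tu], [Li, Definition 1.4]). We have $d_{\rm eff}>1$ if $\lambda$ is nonreal and $|\lambda\gamma|>1$, or if $\gamma$ is nonreal and $|\lambda\gamma|<1$. Otherwise $d_{\rm eff}=1$.

We use the following form of the center manifold theorem.

**Theorem** (Bonatti–Crovisier [BC, Main Theorem and Corollary 1.4]). *Let $X$ be a compact invariant set of $f\in\mathrm{Diff}^1(\mathcal M)$ with a partially hyperbolic splitting $F\oplus E^{uu}$. Then $W^{uu}(p)\cap X=\{p\}$ for all $p\in X$ if and only if $X$ lies in a locally invariant $C^1$ submanifold $N$ tangent to $F$ along $X$. In this case, for all $g$ that are $C^1$-close to $f$, the maximal invariant set of $g$ in a fixed neighborhood of $X$ lies in a locally $g$-invariant submanifold $C^1$-close to $N$.*

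In particular, (H1) is $C^1$-open. So is (H2), by structural stability and continuity of the pressure.

### 1.3 Mechanism for removing tangencies and comparison with the surface case

Under (H1), the stable leaves of $\Lambda$ are labelled by a Cantor set $K^u\subset\mathbb R$. The folds of the unstable leaves give a second set $Y\subset\mathbb R$, and tangencies correspond to points of $Y\cap K^u$. On a surface, $Y$ has gaps of a definite proportion at every scale, and Moreira's proof uses this. In higher dimensions $Y$ is a projection of a Cantor set, with overlaps, and need not have such gaps.

We show that after a perturbation every short interval, of length $r$, contains a gap of $Y\cup K^u$ of length $r^{1+\beta}$, with $\beta$ as small as we wish. A diffeomorphism of the line with distortion about $r^{-\beta}$ then moves $Y$ off $K^u$. It is a product of about $\beta\log(1/r)$ maps close to the identity. We insert these maps, one per iterate, along the forward orbits of the tangencies.

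Two ideas are taken from [Mo]: small $C^1$ perturbations can accumulate unbounded distortion, and generic translations bound the multiplicity of intersections. The use of translations for self-affine sets goes back to Falconer [Fa]. Unlike in [Mo], our distorting perturbation is supported outside the horseshoe, and this removes the need for an induction on multiplicity.

Section 2 makes the horseshoe locally affine, Section 3 produces the gaps, and Section 4 proves Theorem 2. Theorem 1 and Corollary 3 are proved in Section 5.

## 2 Locally affine horseshoes

We keep the letters $g$ and $\Lambda$ after each perturbation. Put $m=\dim E^s$ and $k=\dim E^{uu}$.

### 2.1 Preliminaries

A *chart around $\Lambda$* is a $C^1$ diffeomorphism from a neighborhood of $\Lambda$ onto an open subset of Euclidean space. Every open cover of $\Lambda$ has a finite refinement by disjoint open sets, so local charts can be assembled into such a chart.

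*Cutting off.* Suppose that $\hat g$ is defined on a fixed neighborhood of $\Lambda$, that $\|D\hat g-Dg\|\le\varepsilon$ with $\varepsilon$ small, and that $\sup|\hat g-g|$ can be taken arbitrarily small. Let $\chi$ be a fixed bump function equal to $1$ near $\Lambda$. Then $g+\chi(\hat g-g)$ is a global perturbation of $C^1$ size $O(\varepsilon)$, with a constant depending only on the bi-Lipschitz constants of the chart. By shadowing, the conjugacy between $\Lambda$ and its continuation is arbitrarily close to the identity.

*Collapsing.* For a continuous integrable function $\theta:\mathbb R\to[0,1]$, put
$$Q_\theta(y)=y-\int_0^y\theta .$$
Then $0\le Q_\theta'\le1$ and $|Q_\theta-\mathrm{id}|\le\int\theta$. The function $Q_\theta$ is locally constant on the interior of $\{\theta=1\}$. Given a compact null set, we can choose a smooth $\theta$ equal to $1$ near it with $\int\theta$ arbitrarily small.

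*Words.* Given a finite partition $\{\Lambda_i\}$ of $\Lambda$ into clopen sets, the *itinerary* of $p$ is defined by $g^{-j}(p)\in\Lambda_{\omega_j(p)}$, $j\in\mathbb Z$. A finite or infinite word is *admissible* if it occurs in some itinerary.

**Lemma 2.1.** *Assume (H2), and let $E^s$ be a coordinate plane in a chart around $\Lambda$. There are $t\in(0,1)$ and $\varepsilon_0>0$ with the following property. Let $\{\Lambda_i\}$ be a clopen partition and let $A_i$ be matrices with $\|Dg|_{E^s}-A_i\|\le\varepsilon_0$ on $\Lambda_i$. For an admissible word $w$ of length $l$, put*
$$a_w=\max\{\|A_1'\cdots A_l'\|:\ \|A_j'-A_{w_j}\|\le\varepsilon_0\}.$$
*Then $\sum_wa_w^t<\infty$. Moreover, $a_w\le C\mu^{|w|}$ for some $\mu<1$, and there are $O(\delta^{-t})$ words $w$ that are minimal under the prefix order with $a_w\le\delta$.*

We call these minimal words the *$\delta$-stopping words*.

*Proof.* Choose $n$, $t<1$ and $\kappa>0$ with $P(g^n,\,t\log\|Dg^n|_{E^s}\|+\kappa)<0$ in the norm of the chart. Take an orbit realizing $w$. If $\varepsilon_0$ is small, each block of $n$ factors has norm at most $e^\kappa\|Dg^n|_{E^s}\|$, evaluated at the corresponding point of this orbit. Orbits realizing different words of length $jn$ are separated, so the sum of $a_w^t$ over these words decays exponentially in $j$. This gives the first two claims. A $\delta$-stopping word has $a_w\ge c\delta$, because the $A_i$ are uniformly invertible. This gives the last claim. $\square$

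The lemma also applies to $g^{-1}$ and $E^c$, provided that the following open condition holds:

- **(H3)** $P(g|_\Lambda,-\log\|Dg|_{E^c}\|)<0$.

### 2.2 The normal form

**Proposition 2.2.** *Under (H1) and (H2), $f$ is a $C^1$ limit of diffeomorphisms $g$ satisfying (H1)–(H3) and having the following form. There is a chart $(x,v,z)\in\mathbb R\times\mathbb R^k\times\mathbb R^m$ around $\Lambda_g$ in which $\Lambda_g\subset\{v=0\}$ and, near each point of $\Lambda_g$,*
$$g(x,v,z)=(\alpha x+a,\ Gv,\ Az+b)\tag{2.1}$$
*with constant coefficients. Along $\Lambda_g$, the bundle $E^c$ is the $x$-axis, $E^u$ is the $(x,v)$-plane, and $E^s$ is the $z$-plane.*

*Proof.* Each step is an arbitrarily small perturbation, so the open conditions obtained earlier are preserved.

*Step 1: smoothing in the center manifold.* Let $N\supset\Lambda$ be a locally invariant submanifold tangent to $E^s\oplus E^c$. Choose a chart $(\zeta,v)$ around $\Lambda$ with $N=\{v=0\}$. A compactly supported change $\varphi(\zeta)$ of the restricted map extends to $\mathcal M$ as the change $\chi(v)(\varphi(\zeta),0)$, with $\chi$ a fixed bump function. The continuation of $\Lambda$ then stays in $N$. Until Step 5 we therefore work in $N$, where $E^u=E^c$.

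Make $g$ of class $C^\infty$ near $\Lambda$ in the chart $\zeta$. For a $C^2$ basic set, the pressure of minus the logarithm of the unstable Jacobian is negative unless the set is an attractor [Bo, Theorem 4.11]. A horseshoe is not an attractor, so (H3) holds. In particular, the slices $\Lambda\cap W^u_{loc}(p)$ have zero length.

*Step 2: straightening the stable leaves.* Near a point of $\Lambda$, write the local stable leaves as graphs $y=\varphi_a(z)$, where $y\in\mathbb R$ and $a=\varphi_a(0)$ ranges over a compact set. Since the leaves have codimension one,
$$\frac{\varphi_{a'}(z)-\varphi_a(z)}{a'-a}\longrightarrow J(a,z)\quad\text{uniformly as }a'-a\to0,\tag{2.2}$$
with $J$ continuous and positive. This is the standard smoothness of holonomies (see [PR]); we recall the argument. Take the segments parallel to the $y$-axis that join the two leaves at heights $0$ and $z$. Iterate them until their lengths reach a small fixed size $\sigma$. The distortion along the way is $1+O(\sigma)$. The final lengths have ratio $1+O(\sigma)+o(1)$, because corresponding endpoints lie on the same stable leaf. Finally, the ratio of the expansions of $\partial_y$ at two points of one leaf converges uniformly, since both the points and the iterated directions approach each other exponentially. Letting $\sigma\to0$ gives (2.2).

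By (2.2), the function $a$ on the lamination, with differential $(dy-d\varphi_a)/J$, satisfies Whitney's condition. It therefore extends to a $C^1$ submersion $x$. Assemble these functions over a disjoint cover of $\Lambda$.

Near $p\in\Lambda$, define a $C^1$ function $\psi$ by requiring $x\circ g=\psi\circ x$ on the local unstable arc of $p$. The function $e=x\circ g-\psi\circ x$ vanishes on the nearby local stable leaves. The unstable slices of $\Lambda$ have no isolated points, so $de$ also vanishes on $\Lambda$. Thus $e=o(\rho)$ and $de=o(1)$ on the $\rho$-neighborhood of $\Lambda$. Removing $e$ with a cutoff at scale $\rho$ is therefore a $C^1$-small perturbation, and it changes neither $\Lambda$ nor $Dg|_\Lambda$. Now $x\circ g=\psi\circ x$ locally near $\Lambda$.

*Step 3: making $g$ a product.* Given $\varepsilon>0$, complete $x$ to a chart $(x,z)$ in which $E^c$ makes an angle less than $\varepsilon$ with the $x$-axis. We do this by locally constant linear changes of $z$, so the bi-Lipschitz constants near $\Lambda$ do not depend on $\varepsilon$. Locally $g=(\psi(x),Z(x,z))$, and $\partial_xZ=O(\varepsilon)$ near $\Lambda$.

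The set $x(\Lambda)$ is null. Take $\theta=1$ near it with $\int\theta$ very small, replace $Z(x,z)$ by $Z(Q_\theta(x),z)$, and cut off. This has $C^1$ size $O(\varepsilon)$. The $x$-coordinates of a point of $\Lambda$ and of its continuation have nearby forward orbits under the same expanding sequence of maps $\psi$, so they are equal. Hence $x(\Lambda)$ is unchanged, and locally near $\Lambda$ we have $g=(\psi(x),Z(z))$.

*Step 4: making $g$ affine.* Fix this chart, write $\zeta=(x,z)$, and take a new small $\varepsilon$. Cover $\Lambda$ by disjoint open sets $V_i$, each compactly contained in a convex product box on which $g$ is a product and $\|Dg-T_i\|\le\varepsilon$. Here $T_i=\mathrm{diag}(\alpha_i,A_i)$ is constant.

For a tuple $\theta=(\theta_0,\dots,\theta_m)$, let $Q$ act by $Q_{\theta_l}$ on the $l$-th coordinate, and put
$$g_\theta(\zeta)=g(Q\zeta)+T_i(\zeta-Q\zeta)\quad\text{on }V_i .$$
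This map is again a product, and $Dg_\theta-T_i=(Dg\circ Q-T_i)DQ$ has norm at most $\varepsilon$. Fix $\sigma$ so small that, whenever all $\int\theta_l\le\sigma$, cutting off gives a perturbation of size $O(\varepsilon)$ whose horseshoe $\Lambda_\theta$ lies where the bump function equals $1$. This horseshoe has the same admissible words as $\Lambda$.

By the mean value formula, two points of $\Lambda_\theta$ whose itineraries begin with the same word $w$ have $z$-coordinates at distance $O(a_w)$. The same holds for $x$, using $g^{-1}$. By Lemma 2.1, the $2\rho$-neighborhood of each coordinate projection $\pi_l\Lambda_\theta$ has measure at most $C\rho^{1-t}$, with $C$ independent of $\theta$ and $\rho$. Fix $\rho$ with $C\rho^{1-t}\le\sigma$.

Let $\mathcal K$ be the set of tuples of $\rho^{-1}$-Lipschitz functions $\theta_l:\mathbb R\to[0,1]$ that are supported in a fixed large interval and satisfy $\int\theta_l\le\sigma$. It is convex and compact in the uniform topology. Define
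$$\theta_l^*(y)=\min\big\{1,\ \max\{0,\ 2-\mathrm{dist}(y,\pi_l\Lambda_\theta)/\rho\}\big\}.$$
The map $\theta\mapsto\theta^*$ sends $\mathcal K$ into itself. It is continuous, since $g_\theta$ and hence $\Lambda_\theta$ depend continuously on $\theta$. By Schauder's theorem it has a fixed point. For this $\theta$, the map $Q$ is locally constant near $\Lambda_\theta$, so $g_\theta$ is locally affine there, with linear parts $T_i$.

*Step 5: the normal direction.* Return to $\mathcal M$, with the chart $(\zeta,v)$ and a new $\varepsilon$. Replace $\zeta$ by $\zeta-Rv$, with $R$ locally constant and bounded independently of $\varepsilon$, so that $E^{uu}$ makes an angle less than $\varepsilon$ with the $v$-plane. Near $\Lambda$ we then have $\partial_vg=(0,G)+O(\varepsilon)$ with $G$ locally constant.

Put $\hat g(\zeta,v)=(g|_N(\zeta),Gv)$. Then $\hat g-g=O(\varepsilon|v|)$, and its derivative is $O(\varepsilon)$ for small $v$. Hence $g+\chi_0(\zeta)\chi(v/\rho)(\hat g-g)$ is $O(\varepsilon)$-close to $g$ for small $\rho$, where $\chi_0,\chi$ are bump functions. This map has the form (2.1) and agrees with $g$ on $N$. The coordinate planes are invariant and close to the former bundles, so they are the new invariant bundles. $\square$

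## 3 Sparse projections

Let $g$ be as in Proposition 2.2, and put
$$K^u=x(\Lambda)\subset\mathbb R,\qquad K^s=z(\Lambda)\subset\mathbb R^m .$$
Fix $t<1$ for which Lemma 2.1 holds for both $E^s$ and $E^c$.

**Definition 3.1** (Sparse sets). A compact set $Y\subset\mathbb R$ is *$\eta$-sparse* if there is $C$ such that, for all $0<\rho\le r\le1$, the part of $Y$ in any interval of length $r$ can be covered by $Cr^{-\eta}(r/\rho)^t$ intervals of length $\rho$.

This is a bound of Assouad type (compare [FY]). It passes to compact subsets and to finite unions.

**Proposition 3.2.** *For every $\eta>0$ there is an arbitrarily $C^1$-small perturbation, keeping the form (2.1) with the same chart and linear parts, after which $K^u$ and all images of $K^s$ under affine functions $\mathbb R^m\to\mathbb R$ are $\eta$-sparse.*

### 3.1 Generic translations

Take a clopen partition $\{\Lambda_i\}_{i\in\mathcal A}$ such that the coefficients in (2.1) are constant on each $\Lambda_i$. Write $A_w=A_{w_1}\cdots A_{w_l}$, so that $\|A_w\|\le C\mu^{|w|}$ for admissible $w$.

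Let $M$ be a large integer. Choose a vector $\tau_u\in\mathbb R^m$ for each admissible word $u$ of length $M$. Near the points with $\omega_{1-M}\dots\omega_0=u$, replace $Az+b$ by $A(z+\tau_u)+b$. With fixed cutoffs, this perturbation is $C^1$-small when $\tau=(\tau_u)$ is small. The continuation of the point with itinerary $\omega$ keeps its $(x,v)$-coordinates, and its $z$-coordinate is
$$Z_\tau(\omega_{1-M}\omega_{2-M}\dots)=\sum_{j\ge1}A_{\omega_1}\cdots A_{\omega_{j-1}}\big(b_{\omega_j}+A_{\omega_j}\tau_{\omega_{j-M+1}\dots\omega_j}\big).\tag{3.1}$$
For bounded $\tau$, words with a common prefix give nearby values. By Lemma 2.1, the new set $K^s$ is covered by $O(\delta^{-t})$ balls of radius $\delta$.

For words $w,W$ with $|w|=M$, define the compact set
$$K(w,W)=\{Z_\tau(wW\omega):\ wW\omega\text{ is admissible}\}.$$
If $u$ consists of the last $M$ letters of $wW$, then (3.1) gives
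$$Z_\tau(wW\omega)=c(w,W)+A_WZ_\tau(u\omega),\tag{3.2}$$
where $c(w,W)$ does not depend on $\omega$.

**Lemma 3.3.** *If $M$ is large, then almost every $\tau$ has the following property. For each $w$, every affine hyperplane of $\mathbb R^m$ meets fewer than $M^2$ of the sets $K(w,u)$ with $|u|=M$.*

*Proof.* Fix integers $\nu$ and $e$, independent of $M$, with
$$\nu(1-t)>m,\qquad\sum_{j>e}C\mu^j\le\tfrac12 .$$
Suppose that a hyperplane contains points $Z_\tau(wu\omega^u)$ for $M^2$ different words $u$.

*Step 1: selecting independent words.* Let $u^+$ be the first $e$ letters of $\omega^u$. Number the letters of $wuu^+$ from $1-M$ to $M+e$. Say that $u$ *sees* $u'$ if $u'$ occurs in $wuu^+$ ending at a position $j\in\{1,\dots,M+e\}\setminus\{M\}$. Each $u$ sees at most $M+e$ words.

If $u$ sees itself at a position $j<M$, then $u$ is determined by $w$ and $j$. If it sees itself at $j>M$, then it has period at most $e$. So at most $M+e(\#\mathcal A)^e$ words see themselves; discard them. Join two of the remaining words if one sees the other. This graph has average degree at most $2(M+e)$, so it has an independent set of size at least
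$$\frac{M^2-M-e(\#\mathcal A)^e}{2(M+e)+1}.$$
For large $M$ we obtain distinct words $u_1,\dots,u_\nu$, none of which sees itself or another.

*Step 2: estimating the measure.* There are finitely many choices of $w$, $u_i$ and $u_i^+$. Fix one, and call $\tau$ *bad* if there are admissible continuations $\omega^i$, beginning with $u_i^+$, such that the $\nu$ points $Z_\tau(wu_i\omega^i)$ lie in a hyperplane. The bad set is closed, and it suffices to show that it is null.

Restrict $\tau$ to a bounded set, and fix all its components except $\tau'=(\tau_{u_1},\dots,\tau_{u_\nu})$. Among the terms of (3.1) with $j\le M+e$, only the term $j=M$ involves $\tau'$. By the choice of $e$,
$$A_{u_i}^{-1}Z_\tau(wu_i\omega^i)=\tau_{u_i}+R_i\tau'+\mathrm{const},\qquad |R_i\tau'|\le\tfrac12\max_l|\tau_{u_l}|,$$
with $R_i$ linear. Hence $\tau'\mapsto(Z_\tau(wu_i\omega^i))_{i\le\nu}$ is an affine bijection of $\mathbb R^{m\nu}$, and the linear part of its inverse is bounded uniformly in the $\omega^i$.

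Group the possible $\omega^i$ according to their $\delta$-stopping prefix, and choose one representative from each group. Passing to the representative changes $Z_\tau$ by $O(\delta)$. There are $O(\delta^{-t\nu})$ tuples of representatives. If $\tau$ is bad, one of these tuples gives $\nu$ points within $O(\delta)$ of a common hyperplane.

The hyperplanes meeting a bounded region have a $\delta$-net of cardinality $O(\delta^{-m})$. So the set of such bounded $\nu$-tuples of points has volume $O(\delta^{\nu-m})$. The set of bad $\tau'$ therefore has measure $O(\delta^{\nu(1-t)-m})$ for every $\delta$, and is null. Fubini's theorem completes the proof. $\square$

### 3.2 Counting in a slab. Proof of Proposition 3.2

Take $M$ as in Lemma 3.3 and so large that $2\log M\le\eta M\log(1/\mu)$. Then take an arbitrarily small $\tau$ given by the lemma. By compactness there is $\vartheta\in(0,1)$ such that, for each $w$, every slab of width at most $\vartheta$ meets fewer than $M^2$ of the sets $K(w,u)$.

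Let $\phi$ be an affine function with linear part $\ell\ne0$, and let $J$ be an interval of length $r\le1$. Fix $w$. Consider the tree of words $W$, built from blocks of length $M$, such that $\phi(K(w,W))$ meets $J$. Stop each branch at the first $W$ with $\|\ell A_W\|\le r/\vartheta$. Every branch stops after at most
$$n_0=C'+\frac{\log(1/r)}{M\log(1/\mu)}$$
blocks.

If $W$ has not stopped, the preimage of $\phi^{-1}(J)$ under $z\mapsto c(w,W)+A_Wz$ is a slab of width less than $\vartheta$. By (3.2), $W$ has fewer than $M^2$ children. So there are at most $M^{2n_0}=O(r^{-\eta})$ stopped words.

For a stopped word, (3.2) shows that $\phi(K(w,W))$ lies in the image of $K^s$ under an affine function of slope at most $r/\vartheta$. It is thus covered by $O((r/\rho)^t)$ intervals of length $\rho$. Summing over the stopped words and over $w$, we see that $\phi(K^s)$ is $\eta$-sparse.

Finally, apply the same argument to $g^{-1}$ and the coordinate $x$, with $m=1$. This makes $K^u$ sparse and leaves $K^s$ unchanged. $\square$

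## 4 Removing tangencies

### 4.1 Separating two sparse sets

**Lemma 4.1.** *Let $Y,K\subset\mathbb R$ be $\eta$-sparse and let $\varepsilon\in(0,1)$. For all small $r>0$ there are smooth diffeomorphisms $H_0,\dots,H_{L-1}$ of $\mathbb R$ with*
$$|H_i'-1|\le\varepsilon,\qquad\sum_i\sup|H_i-\mathrm{id}|\le4r,\qquad L\le\frac{10\eta}{\varepsilon(1-t)}\log\frac1r,$$
*such that $H=H_{L-1}\circ\dots\circ H_0$ satisfies $H(Y)\cap K=\emptyset$.*

*Proof.* Put $\beta=2\eta/(1-t)$ and $\rho=r^{1+\beta}$. In an interval of length $r$, the set $Y\cup K$ is covered by $O(r^{-\eta-\beta t})=o(r/\rho)$ intervals of length $\rho$. So for small $r$, each interval $[2lr,(2l+1)r]$, $l\in\mathbb Z$, contains a closed interval $J_l$ of length $\rho$ disjoint from $Y\cup K$.

Let $I_l$ be the interval between $J_l$ and $J_{l+1}$. Its length is between $r$ and $3r$. Take the increasing piecewise affine homeomorphism that maps each $I_l$ onto the middle third of $J_l$. Its slopes lie in $[\rho/(9r),\,4r/\rho]$. A slight mollification gives a diffeomorphism $H$ with
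$$H(Y)\subset\bigcup_lJ_l,\qquad|H-\mathrm{id}|\le4r,\qquad\Theta^{-1}\le H'\le\Theta:=9r^{-\beta}.$$

To factor $H$, put $H^{s}=(\mathrm{id}+sH)/(1+s)$ for $s\in[0,\infty]$. Let $s_0=0$ and $s_1=\varepsilon/\Theta$. Continue with $s_{i+1}=(1+\varepsilon)s_i$ until $s_{L-1}\ge\Theta/\varepsilon$, and let $s_L=\infty$. Define $H_i=H^{s_{i+1}}\circ(H^{s_i})^{-1}$.

Since $(H^s)'=(1+sH')/(1+s)$, the ratio of consecutive derivatives lies in $[(1+\varepsilon)^{-1},1+\varepsilon]$, including at the first and last steps. Also $H^s-\mathrm{id}=\frac{s}{1+s}(H-\mathrm{id})$, so the displacements of the $H_i$ add up to at most $4r$. Finally, $L\le3+4\varepsilon^{-1}\log(\Theta/\varepsilon)\le5\beta\varepsilon^{-1}\log(1/r)$ for small $r$. $\square$

### 4.2 Critical values of a transition map

Write $y=(x,v)$. For a $C^1$ map $\Phi=(\Phi_0,\Phi_1)$ of $(y,z)$ with values in $\mathbb R\times\mathbb R^k$, put
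$$F_\Phi=(\Phi_1,\ \det\partial_y\Phi)\in\mathbb R^{k+1}.$$

**Lemma 4.2.** *Let $\Phi$ be defined on an open neighborhood of a compact set $X$. After an arbitrarily $C^1$-small, compactly supported change of $\Phi$, the set*
$$Y=\Phi_0(\Sigma),\qquad\Sigma=\{(y,z)\in X:\ z\in K^s,\ F_\Phi(y,z)=0\},$$
*is contained in finitely many images of $K^s$ under affine functions.*

*Proof.* We make all changes on a fixed compact neighborhood of $X$ and then cut them off. First make $\Phi$ smooth. Call a point *degenerate* if $F_\Phi=0$ and $\partial_yF_\Phi$ is singular there. This is an algebraic condition on the 2-jet, and it has codimension at least $k+2$:

- the equation $\Phi_1=0$ gives $k$ conditions;
- a drop in the rank of the $k\times(k+1)$ matrix $\partial_y\Phi_1$ gives two more;
- if this rank is full, with kernel spanned by $\xi$, then degeneracy prescribes $\partial_\xi\Phi_0$ and $\partial^2_\xi\Phi_0$, which again gives two more.

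By Thom's transversality theorem, we may assume that the degenerate points form a countable union $\mathcal D$ of submanifolds of dimension at most $m-1$. The set $z(\mathcal D)-K^s$ has Hausdorff dimension at most $m-1+t<m$. Replace $\Phi(y,z)$ by $\Phi(y,z+\sigma)$, with $\sigma$ small and outside this set. Then no point of $\Sigma$ is degenerate.

Near each point of $\Sigma$, the set $\{F_\Phi=0\}$ is now a smooth graph over $z$. As $K^s$ is totally disconnected, so is the compact set $\Sigma$. Cover it by finitely many disjoint open sets $O_l$ such that $\Phi_0=\varphi_l(z)$ on $O_l\cap\{F_\Phi=0\}$, with $\varphi_l$ smooth and compactly supported on $\mathbb R^m$.

The coordinate projections of $K^s$ are null. Let $Q$ collapse each of them as in Section 2.1, and put
$$\tilde\varphi_l(z)=\varphi_l(Qz)+d\varphi_l(Qz)(z-Qz).$$
This function is affine near each point of $K^s$. Since $\|DQ\|\le1$, it tends to $\varphi_l$ in $C^1$ as $\sup|Q-\mathrm{id}|\to0$.

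Fix bump functions $\chi_l$ supported in $O_l$ and equal to $1$ on a neighborhood $O_l'$ of $\Sigma\cap O_l$. Add $\sum_l\chi_l\cdot(\tilde\varphi_l-\varphi_l)(z)$ to $\Phi_0$. On $O_l'$ this does not change $F_\Phi$. On the compact set $(X\cap\{z\in K^s\})\setminus\bigcup O'_l$, the map $F_\Phi$ stays nonzero if the change is small. So $\Sigma$ is unchanged, and now $Y\subset\bigcup_l\tilde\varphi_l(K^s)$. The lemma follows by compactness of $K^s$. $\square$

### 4.3 Spreading the perturbation along an orbit. Proof of Theorem 2

Choose compact sets $U_0\subset\operatorname{int}U_1$ and an open $C^1$ neighborhood $\mathcal U$ of $f$ with the following properties. For each $g\in\mathcal U$, the horseshoe $\Lambda_g$ satisfies (H1) and (H2), lies in $\operatorname{int}U_0$, and is the maximal invariant set in $U_1$.

For $n\ge1$ and a compact set $B$, let $\mathcal T(n,B)$ be the set of $g\in\mathcal U$ for which there are $q\in B$ and a unit vector $\xi\in T_q\mathcal M$ with
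$$g^i(q)\in U_0\ \text{ for }|i|\ge n,\qquad\|Dg^i\xi\|\le n\ \text{ for all }i\in\mathbb Z.\tag{4.1}$$
This set is closed in $\mathcal U$. The horseshoe $\Lambda_g$ has a homoclinic tangency if and only if $g\in\mathcal T(n,\mathcal M)$ for some $n$. So it suffices to show that each $\mathcal T(n,\mathcal M)$ is nowhere dense. Fix $n$.

*Step 1: localization.* Let $g_0\in\mathcal U$, and let $q_0$ be a point satisfying (4.1) for $g_0$. It lies outside $\Lambda_{g_0}$ and is not periodic. We claim that there are closed balls $B_0\Subset B_1\Subset B_2$ around $q_0$ such that every $g$ near $g_0$ satisfies $B_2\cap\Lambda_g=\emptyset$ and

- **(W)** if $q\in B_2$ and $g^i(q)\in U_1$ for all $i\ge n$, then $g^i(q)\notin B_2$ for all $i\ge1$; the same holds for $g^{-1}$.

Indeed, take $B_2$ disjoint from a closed neighborhood of $\Lambda_{g_0}$. There is $I$ such that this neighborhood contains $\bigcap_{|i|\le I}g^i(U_1)$ for all $g$ near $g_0$. This settles the times $i\ge n+I$. Shrinking $B_2$ settles the finitely many remaining times.

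The set of points satisfying (4.1) is compact and upper semicontinuous in $g$. Hence, near $g_0$, the set $\mathcal T(n,\mathcal M)$ is covered by finitely many closed sets $\mathcal T(n,B_0)$ of this kind. It remains to prove that every nonempty open set $\mathcal V\subset\mathcal U$ on which (W) and $B_2\cap\Lambda_g=\emptyset$ hold contains a map outside $\mathcal T(n,B_0)$.

*Step 2: preparing the horseshoe.* By Proposition 2.2, choose $g\in\mathcal V$ of the form (2.1). Let $\Delta\ge2$ bound the norms of its linear parts and of their inverses. Fix a compact neighborhood $V_*$ of $\Lambda$ in the chart. Choose $\varepsilon\in(0,1)$ such that $g'\circ\Psi\in\mathcal V$ whenever

- $g'$ is sufficiently $C^1$-close to $g$, and
- $\Psi$ is a diffeomorphism supported in $V_*$, sufficiently $C^0$-close to the identity, with $\|D\Psi-I\|\le2\varepsilon$.

Apply Proposition 3.2, with a sufficiently small perturbation, for
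$$\eta=\frac{\varepsilon(1-t)}{60\log\Delta}.\tag{4.2}$$
Let $V_0\subset V_*$ be an open neighborhood of $\Lambda$, disjoint from $B_2$, on which $g$ is locally given by (2.1). Small stable and unstable discs of $\Lambda$ are parallel to the coordinate planes. By shadowing, there is a compact neighborhood $V_1\subset V_0$ of $\Lambda$ with the following properties.

- **(F$^+$)** If the forward orbit of $p$ stays in $V_1$, then $x(p)\in K^u$ and $v(p)=0$. Vectors at $p$ with bounded forward iterates are tangent to the $z$-plane.
- **(F$^-$)** If the backward orbit of $p$ stays in $V_1$, then $z(p)\in K^s$. Vectors at $p$ with bounded backward iterates are tangent to the $y$-plane.

Choose $j\ge n$ such that an orbit lying in $U_1$ at all times $\ge n$ lies in $V_1$ at all times $\ge j$, and likewise for negative times. We can arrange that this holds for all diffeomorphisms $C^0$-close to $g$.

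*Step 3: preparing the transition.* Put
$$\Omega(g)=\{q\in B_0:\ g^i(q)\in U_0\text{ for }|i|\ge n\}.$$
This compact set is upper semicontinuous in $g$ for the $C^0$ topology. If it is empty, we are done. Otherwise, by (W), it has a compact neighborhood $\Omega_1\subset\operatorname{int}B_1$ with $g^{\pm j}(\Omega_1)\subset V_0$ and $g^i(\Omega_1)\cap B_2=\emptyset$ for $0<|i|\le j$.

Apply Lemma 4.2 to $\Phi=(x,v)\circ g^{2j}$, on a small neighborhood of $X=g^{-j}(\Omega_1)$. The change of $\Phi$ is realized by replacing $g$ with $g\circ h$, where $h$ is $C^1$-close to the identity and supported near $\Omega_1$, inside $B_2$. Indeed, this replaces $g^{2j}$ by $g^j\circ h\circ g^j$ near $X$.

Call the new map $g$ again. It is unchanged on $V_0$, so (F$^\pm$) still hold, and $\Omega(g)\subset\operatorname{int}\Omega_1$. The set $Y$ from Lemma 4.2 and the set $K^u$ are both $\eta$-sparse.

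*Step 4: the perturbation.* Define the compact set
$$S=g^j\big(\{q\in B_1:\ g^i(q)\in U_1\text{ for all }i\ge n\}\big).$$
All its forward iterates lie in $V_1$. It is contained in the interior of $g^j(B_2)$, and by (W) the sets $g^i(S)$, $i\ge1$, miss $g^j(B_2)$. Choose $c>0$ such that, in the chart, the $2c$-neighborhood of $S$ lies in $g^j(B_2)$ and the $c$-neighborhood of $V_1$ lies in $V_0$.

Take $r$ small, and let $H_0,\dots,H_{L-1}$ be given by Lemma 4.1 for $Y$ and $K^u$. By (4.2),
$$\Delta^{3L}\le r^{-1/2}.\tag{4.3}$$
Put $\kappa=c\Delta^{-L-j}$, so that $r=o(\kappa)$, and let $V$ be the open $\kappa$-neighborhood of $S$. For $0\le i\le L+j$, the map $g^i$ is affine on each $\kappa$-ball centered on $S$, and sends it into the $c$-neighborhood of $g^i(S)$. Hence $g^i(V)\cap V=\emptyset$ for $1\le i\le L+j$. Therefore
$$g^{-j}(V),\dots,V,\dots,g^L(V)\quad\text{are pairwise disjoint.}\tag{4.4}$$

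Let $\chi$ be a bump function equal to $1$ on the $\kappa/3$-neighborhood of $S$, supported in its $2\kappa/3$-neighborhood, and with $\|d\chi\|=O(1/\kappa)$. For $0\le i<L$, define a diffeomorphism of $V$ by
$$\mathcal H_i(x,v,z)=\big(x+\chi\cdot(H_i(x)-x),\ v,\ z\big).$$
Let $\Psi=g^i\circ\mathcal H_i\circ g^{-i}$ on $g^i(V)$ for $0\le i<L$, and let $\Psi$ be the identity elsewhere. Put $\tilde g=g\circ\Psi$. By (4.4),
$$\tilde g^{\,i}=g^i\circ\mathcal H_{i-1}\circ\dots\circ\mathcal H_0\quad\text{on }V,\qquad1\le i\le L.\tag{4.5}$$

Let us estimate $\Psi$. It moves points by $O(\Delta^Lr)$. A point moved by $\mathcal H_i$ and its image lie in a common $\kappa$-ball centered on $S$. On this ball $Dg^i$ is a constant block diagonal matrix $T$. Thus $D\Psi-I=T(D\mathcal H_i-I)T^{-1}$, where
$$D\mathcal H_i-I=\chi\,(H_i'-1)\,\partial_x\otimes dx+(H_i(x)-x)\,\partial_x\otimes d\chi .$$
The first term commutes with $T$ and has norm at most $\varepsilon$. After conjugation, the second has norm $O(\Delta^{2L}r/\kappa)$, which is $O(r^{1/2})$ by (4.3). So for small $r$ we have $\tilde g\in\mathcal V$ and $\Omega(\tilde g)\subset\Omega_1$.

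*Step 5: completion of the proof.* Suppose that $q\in B_0$ and $\xi$ satisfy (4.1) for $\tilde g$. Then $q\in\Omega_1$. By (W), the $\tilde g$-orbit of $q$ visits $B_2$ only at time $0$. By (4.4), a visit to $g^i(V)$ with $0\le i<L$ is preceded, $i+j$ steps earlier, by a visit to $g^{-j}(V)\subset B_2$. So the orbit can meet the support of $\Psi$ only at the times $j,\dots,j+L-1$.

Put $p=g^j(q)=\tilde g^j(q)$. If $p\notin V$, the whole orbit is a $g$-orbit, and then $p\in S\subset V$, a contradiction. So $p\in V$. Put
$$p'=\mathcal H_{L-1}\circ\dots\circ\mathcal H_0(p).$$
Then $|p'-p|\le4r$. By (4.5), the points $g^i(p')$ and $\tilde g^i(p)$ coincide for $i\ge L$, and are $O(\Delta^Lr)$-close for $0\le i\le L$. For $-j\le i<0$ their distance also tends to zero with $r$. Since $B_0\subset\operatorname{int}B_1$ and $U_0\subset\operatorname{int}U_1$, it follows that $p'\in S$ when $r$ is small.

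All the intermediate points therefore lie in the interior of $\{\chi=1\}$. Near $p$ we get
$$\mathcal H_{L-1}\circ\dots\circ\mathcal H_0(x,v,z)=(H(x),v,z).$$

Apply (F$^+$) at $p'$. We obtain $H(x(p))\in K^u$ and $v(p)=0$. Moreover, the image of $Dg^j\xi$ under the last map has bounded forward $g$-iterates, so it is tangent to the $z$-plane. Hence $Dg^j\xi$ is tangent to the $z$-plane too.

Apply (F$^-$) at $g^{-j}(q)\in X$. We obtain $z(g^{-j}(q))\in K^s$, and $Dg^{-j}\xi$ is tangent to the $y$-plane. This nonzero vector is thus in the kernel of $\partial_y\Phi$.

Consequently $g^{-j}(q)\in\Sigma$, so $x(p)\in Y$. This contradicts $H(Y)\cap K^u=\emptyset$. Hence $\tilde g\notin\mathcal T(n,B_0)$, and Theorem 2 is proved. $\square$

## 5 Area contraction in the center. Proofs of Theorem 1 and Corollary 3

**Lemma 5.1.** *Let $\Lambda$ be a basic set of a $C^1$ diffeomorphism $g$, with a partially hyperbolic splitting $F\oplus E^{uu}$, where $\dim F\ge2$ and possibly $E^{uu}=0$. Suppose that $\Lambda$ lies in a locally invariant $C^1$ submanifold $N$ tangent to $F$, and that $\|\wedge^2Dg^n|_F\|<1$ on $\Lambda$ for some $n$. Then $\Lambda$ is a periodic orbit, an attractor of $g|_N$, or a horseshoe satisfying (H1) and (H2).*

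*Proof.* We have $F=E^s\oplus E^c$, where $E^c=F\cap E^u$. Area contraction gives $\dim E^c\le1$. If $E^c=0$, then $g|_N$ contracts near $\Lambda$, and $\Lambda$ is a periodic orbit. Suppose that $\dim E^c=1$ and that $\Lambda$ is infinite. Then (H1) holds by the theorem of Bonatti and Crovisier.

The angle between $E^s$ and $E^c$ is bounded below. So for a large $n$,
$$\log\|Dg^n|_{E^s}\|\le-\log\|Dg^n|_{E^c}\|-1\quad\text{on }\Lambda.$$
Ruelle's inequality [Ru], applied in $N$, bounds the entropy of each $g^n$-invariant measure on $\Lambda$ by the integral of $\log\|Dg^n|_{E^c}\|$. By the variational principle, the pressure in (H2) is at most $-1$.

A slice $\Lambda\cap W^s_{loc}(p)$ is covered by the $g^{ln}$-images of small stable discs centered on a set that is $(l,\delta)$-separated for $g^n$. For small $\delta$, (H2) implies that the sum of their diameters tends to zero as $l\to\infty$. So the stable slices have zero length and are totally disconnected.

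The unstable slices lie in the curves $N\cap W^u_{loc}(p)$. If one of them contains an arc, then $\Lambda$ is an attractor of $g|_N$ [Bo, Lemma 4.9]. Otherwise, the local product structure shows that $\Lambda$ is totally disconnected. $\square$

We also need a countability remark. Let $W$ range over the finite unions of elements of a countable base of $\mathcal M$. For each $W$, consider the $g$ whose maximal invariant set in $\overline W$ is a horseshoe contained in $W$ and satisfying (H1) and (H2). These $g$ form an open set. By Theorem 2, those for which this horseshoe has a tangency form a locally meager, hence meager, subset. Every horseshoe is isolated by some $W$. Together with the Kupka–Smale theorem, this gives a residual set $\mathcal R\subset\mathrm{Diff}^1(\mathcal M)$ with the following property:

> For $g\in\mathcal R$, no periodic orbit, and no horseshoe satisfying (H1) and (H2), has a homoclinic tangency.

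*Proof of Corollary 3.* Apply Lemma 5.1 with $N=\mathcal M$. A hyperbolic attractor contains its unstable manifolds, so it has no homoclinic tangency. For $g\in\mathcal R$, the other two cases have none either. The second assertion follows because sectional dissipation of a basic set is an open condition. $\square$

*Proof of Theorem 1.* The implication (a)$\Rightarrow$(b) is Li's theorem together with the location of the horseshoe, which its construction provides. The horseshoe is a blender formed by orbits in an arbitrarily small neighborhood of a heterodimensional cycle [Li, Theorems 5.3 and 5.6]. The cycle is created in any prescribed neighborhood of $\Gamma_0$ [LLST, Theorem 3 and its proof]. The implication (b)$\Rightarrow$(c) is clear.

Suppose now that $d_{\rm eff}=1$. Replacing $f$ by $f^{-1}$ if necessary, we may assume that $\gamma$ is real and $|\lambda\gamma|<1$. Let $F$ be the sum of the strong-stable and central bundles over $\Gamma_0$. At $O$, the largest modulus of a product of two multipliers in $F$ is $|\lambda\gamma|<1$. Every orbit in $\Gamma_0$ spends a uniformly bounded number of iterates outside any given neighborhood of the orbit of $O$. Hence $\|\wedge^2Df^n|_F\|<1$ on $\Gamma_0$ for some $n$.

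We use (G2), the theorem of Bonatti and Crovisier, and the continuity of dominated splittings. They give an open set $U\supset\Gamma_0$ and a $C^1$ neighborhood $\mathcal U$ of $f$ such that, for every $g\in\mathcal U$, the maximal invariant set in $\overline U$

- has a partially hyperbolic splitting $F\oplus E^{uu}$,
- satisfies $\|\wedge^2Dg^n|_F\|<1$, and
- lies in a locally invariant submanifold $N_g$ tangent to $F$.

Thus Lemma 5.1 applies to every basic set $\Lambda\subset U$ of $g$.

Let $g\in\mathcal U\cap\mathcal R$. If $\Lambda$ is a periodic orbit or a horseshoe, it has no homoclinic tangency. In the remaining case, $\Lambda$ is an attractor of $g|_{N_g}$. A homoclinic orbit contained in $U$ lies in $N_g$, so it belongs to the unstable set of this attractor, which is $\Lambda$ itself. It is therefore not an orbit of tangency. This proves the last assertion of the theorem.

Finally, $\mathcal R$ is dense in $\mathcal U$, and a horseshoe contained in $U$ stays in $U$ under small perturbations. So no $g\in\mathcal U$ has a horseshoe in $U$ with a $C^1$-robust homoclinic tangency. This proves (c)$\Rightarrow$(a). $\square$
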